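\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\hat D}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Band-limited comb states and the cost of amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon loss in an oscillator code can be corrected directly, or after an amplifier has turned it into diffusion. We compare the two strategies for arbitrary codes through the exponent $E$ of the optimal infidelity $\exp(-E/\gamma t)$ at weak noise. For every code, on any number of modes, the exponent under damping is between two and four times the exponent under diffusion, and both factors occur. For the best codes of a given mean photon number the factor is exactly four. More generally, gain at $g$ times the loss rate divides the best exponent by $(1+\sqrt g)^2$. Finite squeezed combs and grid codes with a fixed Gaussian envelope have exponent zero. We show that a single-mode comb with compact teeth and a band-limited envelope has a positive exponent with fewer than $2.7$ photons. With $\bar n$ photons, it attains the exponent of the ideal square Gottesman-Kitaev-Preskill code up to a relative correction of order $\bar n^{-1/2}$.
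\end{abstract}
\maketitle

\section{Introduction}

A single oscillator has enough room to store a qubit redundantly, and its dominant error is usually the loss of energy quanta. The code of Gottesman, Kitaev, and Preskill (GKP) was designed for a different error, namely small displacements in phase space~\cite{GKP}. A linear amplifier converts loss into random displacements and so connects the two settings~\cite{Albert,Noh}, but it also adds noise.

Shukla, Nimmrichter, and Sanders examined this conversion for finite combs of squeezed states~\cite{SNS}. They found numerically that the two basis states initially lose their distinguishability much more slowly under damping than under diffusion, and they advised against amplification. Hastrup and Andersen reached a similar conclusion for a specific correction circuit~\cite{Hastrup}.

The sharpest analytic comparisons known to us concern GKP lattice codes with a Gaussian envelope. Zheng \emph{et al.} showed by a perturbative expansion that, at infinite energy, near-optimal recovery from loss has four times the error exponent of the amplification decoder~\cite{Zheng}. Zheng and Jiang turned that expansion into a rigorous upper bound on the infidelity and extended it to thermal loss~\cite{ZJ}. These works do not say whether the factor four holds for other codes, or for optimal ones. Moreover, their codes attain the exponent only if the energy diverges as the noise weakens.

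In this paper, we treat arbitrary codes and keep the energy fixed. We prove sharp upper and lower bounds on the exponent of every code, for any mixture of loss and gain between pure damping and pure diffusion. They show that amplification always costs a factor between two and four. We then show that a comb of constant energy attains the upper bound, and that the optimal codes at any given energy do so as well. Our figure of merit is the entanglement infidelity after optimal recovery, which counts both bit and phase errors.

We introduce the comb states in \S\ref{sec:comb}. In \S\ref{sec:noise}, we define the noise, state our three theorems and prove them. We conclude in \S\ref{sec:conclusion}.

\section{Band-limited comb state}\label{sec:comb}

Consider $M$ modes with $\hat a_j=(\hat q_j+\ii\hat p_j)/\sqrt2$ and displacements $\oD(\xi)=\exp(\xi\cdot\hat a^\dagger-\xi^*\cdot\hat a)$. For one mode, $\xi=(u+\ii v)/\sqrt2$ shifts position by $u$ and momentum by $v$. The characteristic function of an operator $X$ is $\chi_X(\xi)=\tr[X\oD(\xi)]$. The letters $C$ and $c$ denote positive constants whose values may change.

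A \emph{code} is an isometry $W$ from $\mathbb C^K$ into the modes, with $2\le K<\infty$. Its \emph{energy} is the mean total photon number of $\rho=WW^\dagger/K$. Its \emph{distance} is the radius within which the Knill-Laflamme conditions hold exactly~\cite{KL,Burchards},
\begin{equation}
\ell=\inf\{|\xi| : W^\dagger\oD(\xi)W\text{ is not a multiple of the identity}\}.
\end{equation}
For a traceless matrix $A\ne0$, the function $\tr[AW^\dagger\oD(\xi)W]=\chi_{WAW^\dagger}(\xi)$ does not vanish identically, so $\ell$ is finite. If this function is real analytic, it cannot vanish on a ball either, and $\ell=0$. That is the case for finite squeezed combs, for cat and binomial codes, and for GKP codes with a Gaussian envelope.

To obtain a positive distance, fix $0<r<\sqrt\pi/2$ and $\beta>0$. Take the normalized tooth
\begin{equation}
f(q)\propto\ee^{\beta q}\cos\frac{\pi q}{2r}\quad(|q|\le r),\qquad f(q)=0\quad(|q|>r).
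\end{equation}
Its Fourier transform is
\begin{equation}\label{eq:ft}
\tilde f(p)=\int\frac{\dd q}{\sqrt{2\pi}}f(q)\ee^{-\ii pq}\propto\frac{\cosh[(\beta-\ii p)r]}{(\beta-\ii p)^2+(\pi/2r)^2}.
\end{equation}
The tilt $\beta$ keeps the periodic numerator away from zero. Hence $\tilde f$ and its derivatives are $O[(1+p^2)^{-1}]$, and $1/\tilde f$ and its derivatives are $O(1+p^2)$. We define the \emph{band-limited comb} by the wave functions
\begin{equation}\label{eq:comb}
\psi_\mu(q)=(2\sqrt\pi)^{1/2}\sum_{n\equiv\mu\ (\mathrm{mod}\ 2)}\tilde f(n\sqrt\pi)\,f(q-n\sqrt\pi),\qquad\mu=0,1.
\end{equation}
These are superpositions of bounded shifts of the ideal GKP states. That way of writing approximate codewords, and the fact that small enough shifts are exactly correctable, go back to Refs.~\cite{GKP,Glancy}; see also Ref.~\cite{Ketterer}.

Label pairs of teeth by $(n,n-j)$ and apply Poisson summation in $n$. This gives
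\begin{equation}\label{eq:elements}
\bra{\psi_\mu}\oD(\xi)\ket{\psi_\nu}=\sum_{j\equiv\mu-\nu}\sum_{l\in\mathbb Z}(-1)^{l\mu}
\int\dd q\,f(q)f(q-u+j\sqrt\pi)\ee^{\ii v(q-u/2)}
\int\dd x\,\tilde f(x)^*\tilde f(x-j\sqrt\pi)\ee^{\ii(v-l\sqrt\pi)x}.
\end{equation}
The term $(j,l)$ vanishes unless $|u-j\sqrt\pi|<2r$ and $|v-l\sqrt\pi|<2r$. For $|u|,|v|<\sqrt\pi-2r$, only the term $(0,0)$ remains. It equals $\delta_{\mu\nu}\chi_{\rho_0}(\xi)$, where
\begin{equation}\label{eq:rho0}
\rho_0=\int\dd x\,|\tilde f(x)|^2\ee^{-\ii x\hat p}\ket f\bra f\ee^{\ii x\hat p}=BB^\dagger,
\qquad B=\sqrt{2\pi}\,\tilde f(\hat p)\tilde f(\hat q).
\end{equation}
In particular, the two combs are orthonormal. At $u=0$ and $v$ slightly above $\sqrt\pi-2r$, the diagonal elements differ by $2\bra f\ee^{\ii v\hat q}\ket f\int\dd q\,f(q)f(q+v-\sqrt\pi)$. The first factor has only isolated zeros and the integral is positive. Thus $\ell=(\sqrt\pi-2r)/\sqrt2$.

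We next compute the energy. The teeth are disjoint, so $\langle\hat p^2\rangle=\|f'\|^2$. Their weights are even in $n$, and Parseval's identity for $f'$ on an interval of length $\sqrt\pi$ gives $\langle\hat q^2\rangle=\|f'\|^2+\|qf\|^2$. As $\beta\to0$, the energy therefore tends to
\begin{equation}
\frac{\pi^2}{4r^2}+\frac{r^2}{2}\left(\frac13-\frac2{\pi^2}\right)-\frac12<\frac{\pi^2}{4r^2}-\frac49 .
\end{equation}
For any $\bar n\ge2.7$, we may choose $2r=\pi/\sqrt{\bar n+4/9}$ and $\beta$ small. The comb then has energy below $\bar n$ and
\begin{equation}\label{eq:ell}
\ell^2=\frac\pi2\left(1-\sqrt{\frac{\pi}{\bar n+4/9}}\right)^2 .
\end{equation}

Any code of finite energy and positive distance can be \emph{smoothed}. Let $\Gamma$ be the average of $\oD(\zeta)$ over a smooth probability density supported in $|\zeta|\le\delta<\ell/2$. The operator $\Gamma^\dagger\oD(\xi)\Gamma$ contains only displacements of length at most $|\xi|+2\delta$. For small $\delta$, a multiple of $\Gamma W$ is therefore a code of distance at least $\ell-2\delta$. Its codewords are Schwartz functions, because $\Gamma$ has a Schwartz kernel. Its energy tends to that of $W$ as $\delta\to0$, because displacements are strongly continuous in the norm $\|(\hat n+1)^{1/2}\psi\|$.

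Differentiating $W^\dagger\oD(\xi)W$ at the origin shows that a smoothed code corrects every error that is polynomial in $\hat a$ and $\hat a^\dagger$. One qubit code with fewer than $2.7$ photons thus corrects $\{1,\hat a,\dots,\hat a^k\}$ for every $k$. Binomial codes use $(k+1)^2/2$ photons for this task~\cite{Michael}.

The performance under damping depends on one more property. We call a state $\rho_0$ \emph{broad} if there are constants $C$ and $k$ such that
\begin{equation}\label{eq:broad}
\oD(y)\rho_0\oD(y)^\dagger\le C(1+|y|)^k\rho_0\quad\text{for all }y .
\end{equation}
We call a code \emph{$L$-broad} if $W^\dagger\oD(\xi)W=\chi_{\rho_0}(\xi)I$ for all $|\xi|<L$, with some broad state $\rho_0$.

The comb is $\ell$-broad. For $y=(u+\ii v)/\sqrt2$ we have $\oD(y)B=BT\oD(y)$, where
\begin{equation}
T=\tilde f(\hat q)^{-1}\,\frac{\tilde f(\hat p-v)}{\tilde f(\hat p)}\,\tilde f(\hat q-u).
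\end{equation}
The middle function and its first two derivatives are bounded by $C(1+v^2)$. By the Leibniz rule in momentum space, it increases the norm $\|(1+\hat q^2)\psi\|$ by at most such a factor. Since $|\tilde f(q)|^{-1}\le C(1+q^2)$ and $(1+q^2)|\tilde f(q-u)|\le C(1+u^2)$, we obtain $\|T\|\le C(1+u^2)(1+v^2)$. This proves Eq.~\eqref{eq:broad} for the state~\eqref{eq:rho0}.

We will also need combs of large distance. Buser and Sarnak proved that, for every $m$, there is a symplectic matrix $S$ such that all nonzero vectors of $S\mathbb Z^{2m}$ have squared length at least $(m!)^{1/m}/\pi$~\cite{BS}. Following Ref.~\cite{HP}, we apply the corresponding Gaussian unitary $U_S$ to $m$ copies of the comb. The product of the sums~\eqref{eq:elements} then has one term for each point of the lattice $\Lambda=\sqrt{\pi/2}\,S\mathbb Z^{2m}$, supported within $2r\sqrt m\|S\|$ of that point. The term at the origin belongs to the broad state $U_S\rho_0^{\otimes m}U_S^\dagger$. For any $L$, taking first $m$ large and then $r$ small gives a \emph{multimode comb} that is $L$-broad and has finite energy.

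\section{Noise channels}\label{sec:noise}

We let the modes evolve for a time $t$ under
\begin{equation}
\dot\varrho=\gamma\sum_j\left(\mathcal D[\hat a_j]+g\,\mathcal D[\hat a_j^\dagger]\right)\varrho,
\qquad\mathcal D[O]\varrho=O\varrho O^\dagger-\tfrac12\{O^\dagger O,\varrho\},
\end{equation}
with $0\le g\le1$, and we write $s=\gamma t$. The damping and diffusion channels of Ref.~\cite{SNS} are the cases $g=0$ and $g=1$.

For $g=1$, the channel applies $\oD(\zeta)$ with probability density $h_s(\zeta)=(\pi s)^{-M}\ee^{-|\zeta|^2/s}$. For $g<1$, it mixes each mode on a beam splitter with a thermal mode $\hat b$. The transmissivity, reflectivity and bath occupation are
\begin{equation}
\eta=\ee^{-(1-g)s},\qquad\lambda=1-\eta,\qquad N=g/(1-g).
\end{equation}
We purify $\hat b$ by a mode $\hat c$, so that the pair is in a two-mode squeezed vacuum. The environment then receives $\hat e=\sqrt\lambda\,\hat a+\sqrt\eta\,\hat b$ and $\hat c$. We denote the channel from the input to the environment by $\cE$.

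Let $\Phi$ be the encoded half of a maximally entangled state together with its $K$-dimensional reference $R$. We define $\eps_g(s)$ as the infimum, over recovery channels, of the infidelity between the recovered state and the maximally entangled state. For a qubit, $\eps_g$ is an upper bound on the Helstrom error between the basis states, which is the quantity studied in Ref.~\cite{SNS}. The lower and upper limits of $-s\ln\eps_g(s)$ as $s\to0$ are denoted $E_g^-$ and $E_g^+$, or $E_g$ if they agree. Two constants govern them,
\begin{equation}
\kappa_-=\frac1{2(1+g)},\qquad\kappa_+=\frac1{(1+\sqrt g)^2}.
\end{equation}
For $g<1$ and $s\to0$, they arise as the limits
\begin{equation}\label{eq:limits}
\frac s\lambda\,\frac1{2(2N+1)}\to\kappa_-,\qquad\frac s\lambda\left(\sqrt{N+1}-\sqrt N\right)^2\to\kappa_+ .
\end{equation}

\begin{theorem}\label{t1}
Every code of distance $\ell$ satisfies
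\begin{equation}
\kappa_-\ell^2\le E_g^-\le E_g^+\le\kappa_+\ell^2 .
\end{equation}
In particular, $E_1=\ell^2/4$ and $2E_1\le E_0^-\le E_0^+\le4E_1$. Each of the two bounds is attained, for all $g$ at once, by a qubit code of finite energy and positive distance.
\end{theorem}

\begin{theorem}\label{t2}
For every $\bar n\ge2.7$, there is a single-mode comb~\eqref{eq:comb} of energy below $\bar n$ such that, for all $g$,
\begin{equation}
E_g=\frac{\pi}{2(1+\sqrt g)^2}\left(1-\sqrt{\frac{\pi}{\bar n+4/9}}\right)^2 .
\end{equation}
\end{theorem}

For the optimal performance, fix $K$ and $\bar n>1$. Let $\ell_*(\bar n)\in[0,\infty]$ be the supremum of the distances of codes with energy below $\bar n$, on any finite number of modes. Let $E_g^*(\bar n)$ be the supremum of $\limsup_{s\to0}[-s\ln\eps_g(s)]$ over families of codes $W_s$ that may be adapted to the noise. Within each family, the number of modes is fixed and the supremum of the energies is below $\bar n$.

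\begin{theorem}\label{t3}
We have $E_g^*(\bar n)=\ell_*(\bar n)^2/(1+\sqrt g)^2$. In particular, $E_0^*(\bar n)=4E_1^*(\bar n)$. The supremum is approached by codes that depend on neither $s$ nor $g$.
\end{theorem}

For lattice codes at infinite energy, the constant $\kappa_+$ appears at $g=0$ in Ref.~\cite{Zheng}. For $0<g<1$, it can be read off from the kernel in Eq.~(17) of Ref.~\cite{ZJ}. The theorems show that no fixed code does better at its distance, and that constant energy suffices to attain this constant.

\subsection{Fidelity}\label{sec:fidelity}

We first prove that
\begin{equation}\label{eq:achieve}
E_g^-\ge\kappa_-L^2\ \text{ if }\ell\ge L,\qquad E_g^-\ge\kappa_+L^2\ \text{ if the code is $L$-broad}.
\end{equation}
We may assume $L>0$. For $g=1$, the displacements with $|\zeta|<L/2$ satisfy the Knill-Laflamme conditions, so one recovery corrects all of them. The remaining displacements have probability $\exp\{-[L^2/4+o(1)]/s\}$, which proves both claims.

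Now let $g<1$. Take for $\rho_0$ the mean state $\rho$ in the first claim and the broad state in the second. Put
\begin{equation}
X=\Phi-\frac IK\otimes\rho_0,\qquad\sigma_0=\frac IK\otimes\cE(\rho_0),\qquad\Delta=\cE(X)=\cE(\Phi)-\sigma_0 ,
\end{equation}
where $\cE$ acts trivially on $R$. The $K\times K$ matrix $\chi_X(\zeta)$, obtained by tracing over the modes only, vanishes for $|\zeta|<L$. With $F$ the squared fidelity, Uhlmann's theorem gives the decoupling bound~\cite{SW,BO}
\begin{equation}\label{eq:decouple}
\eps_g\le1-F(\cE(\Phi),\sigma_0)\le2(1-\sqrt F)\le\|\Delta\|_1 .
\end{equation}
The freedom to choose a convenient reference state $\sigma_0$ is also exploited in Ref.~\cite{ZJ}. Our plan is to expand $X$ in Gaussian packets of definite phase-space frequency. The low frequencies are absent, and the environment is insensitive to the high ones.

\emph{Gaussian packets.} Let $e_\zeta(x)=\exp(\zeta\cdot x^*-\zeta^*\cdot x)$ and $w=s^{-2}$. In terms of coherent states $\ket y$, define
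\begin{equation}
G_\xi=\int\dd y\,h_w(y)e_{-\xi}(y)\ket y\bra y,\qquad
\chi_{G_\xi}(\zeta)=\ee^{-w|\zeta-\xi|^2-|\zeta|^2/2}.
\end{equation}
Thus $G_0$ is thermal with occupation $w$. With $\sigma=\cE(G_0)$, we claim that $\cE(G_\xi)=\sigma^{1/4}Y_\xi\sigma^{1/4}$, where
\begin{equation}\label{eq:packet}
\|\cE(G_\xi)\|_1=\ee^{-[\kappa_-+o(1)]|\xi|^2/s},\qquad
\|Y_\xi\|_2^2=\ee^{-[\kappa_++o(1)]|\xi|^2/s},
\end{equation}
and the terms $o(1)$ do not depend on $\xi$.

Everything factorizes over the modes, so let $M=1$. Consider first a thermal state $\tau$ of occupation $n>0$, and write $\nu=\sqrt{n(n+1)}$. The characteristic function of its two-mode squeezed purification and the fidelity of displaced thermal states~\cite{Scutaru} give
\begin{align}
\tr[\tau^{1/2}\oD(\alpha)\tau^{1/2}\oD(\zeta)]&=\ee^{-(n+1/2)(|\alpha|^2+|\zeta|^2)-2\nu\,\mathrm{Re}(\alpha^*\zeta)},\\
\|\tau^{1/2}\oD(\alpha)\tau^{1/2}\|_1&=\ee^{-|\alpha|^2/(4n+2)}.
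\end{align}
The operator with characteristic function $\ee^{2\mathrm{Re}(z^*\zeta)}\chi_\tau(\zeta)$ is therefore $\tau^{1/4}Y\tau^{1/4}$, with $Y=\ee^{(n+1/2)|z|^2/\nu^2}\tau^{1/4}\oD(-z/\nu)\tau^{1/4}$. The same two identities yield
\begin{equation}\label{eq:tilt}
\|\tau^{1/4}Y\tau^{1/4}\|_1=\ee^{|z|^2/(n+1/2)},\qquad\|Y\|_2=\ee^{|z|^2/\sqrt{n(n+1)}}.
\end{equation}

Put $\Omega=\lambda w$, which diverges as $s\to0$. The Gaussian state $\sigma$ has moments $\langle\hat e^\dagger\hat e\rangle=\Omega+\eta N$, $\langle\hat c^\dagger\hat c\rangle=N$ and $\langle\hat e\hat c\rangle=\sqrt{\eta N(N+1)}$. A two-mode squeezing with parameter $\vartheta$ turns it into a product of thermal states, whose occupations obey
\begin{align}
n_1-n_2&=\Omega+\eta N-N,\nonumber\\
(n_1+n_2+1)\cosh2\vartheta&=\Omega+\eta N+N+1,\\
(n_1+n_2+1)\sinh2\vartheta&=2\sqrt{\eta N(N+1)}.\nonumber
\end{align}
Hence $n_1=\Omega+N+o(1)$, $n_2\to N$ and $\Omega\sinh\vartheta\to\sqrt{N(N+1)}$.

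The characteristic function of $\cE(G_\xi)$ is $\chi_\sigma$ times $\exp[-w|\xi|^2+2w\sqrt\lambda\,\mathrm{Re}(\xi^*\zeta_e)]$. In terms of the normal modes, the argument for $\hat e$ is $\zeta_e=\zeta_1\cosh\vartheta+\zeta_2^*\sinh\vartheta$. By Eq.~\eqref{eq:tilt}, the logarithms of $\|\cE(G_\xi)\|_1$ and $\|Y_\xi\|_2$ are
\begin{equation}
-\frac{|\xi|^2}\lambda\left[\Omega-\frac{\Omega^2\cosh^2\vartheta}{V(n_1)}-\frac{\Omega^2\sinh^2\vartheta}{V(n_2)}\right],
\end{equation}
with $V(n)=n+1/2$ and $V(n)=\sqrt{n(n+1)}$, respectively. For $N=0$, the mode $\hat c$ and the last term are omitted. The bracket tends to $N+1/2-N(N+1)/V(N)$. This limit equals $1/(4N+2)$ in the first case and $(\sqrt{N+1}-\sqrt N)^2/2$ in the second. Equation~\eqref{eq:limits} now gives Eq.~\eqref{eq:packet}.

\emph{Expansion.} Let $Q_X(x)=\pi^{-M}\bra xX\ket x$ be the matrix-valued Husimi function. Its Fourier transform is $\int Q_Xe_\zeta=\ee^{-|\zeta|^2/2}\chi_X(\zeta)$. It obeys $\|Q_X(x)\|_1\le Q(x)$, where $Q=Q_\rho+Q_{\rho_0}$ has integral $2$. Write
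\begin{equation}
Q_X\star G=\int\dd x\,Q_X(x)\otimes\oD(x)G\oD(x)^\dagger ,
\end{equation}
and likewise for scalar functions. With $b=w/(w+1)$, we have
\begin{equation}\label{eq:expand}
\Delta=\left(\frac{w-b}\pi\right)^M\int\dd\xi\,\ee^{b|\xi|^2}\,\cE(Q_X\star G_\xi).
\end{equation}
Indeed, $\cE$ turns $\oD(x)$ into a displacement of $\hat e$ by $\sqrt\lambda\,x$, so $\|\cE(Q_X\star G_\xi)\|_1\le2\|\cE(G_\xi)\|_1$. For small $s$, the integral thus converges in trace norm. The two sides have the same characteristic function, because $[(w-b)/\pi]^M\int\dd\xi\,\ee^{b|\xi|^2-w|\zeta-\xi|^2}=\ee^{|\zeta|^2}$.

Fix $0<\delta<L/2$ and put $L'=L-2\delta$. Split $\Delta=\Delta_<+\Delta_>$ according to whether $|\xi|\le L'$ or $|\xi|>L'$. We call a quantity \emph{negligible} if it is $O(\ee^{-c/s^2})$.

Choose a smooth function $\varphi$ that equals $1$ for $|\zeta|\le\delta$ and is supported in $|\zeta|<2\delta$. Let $h'$ be the function with Fourier transform $[1-\varphi(\zeta)]\ee^{-w|\zeta|^2}$. On $\mathbb R^{2M}$, the $L^1$ norm of a function is bounded by a constant times the $H^{M+1}$ Sobolev norm of its transform. Hence $\|h'\|_{L^1}\le C\ee^{-w\delta^2/2}$. Now
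\begin{equation}
Q_X\star G_\xi=\int\dd y\,[Q_X*(h_we_{-\xi})](y)\otimes\ket y\bra y .
\end{equation}
For $|\xi|\le L'$, we may replace $h_w$ by $h'$ in this convolution, since $\chi_X(\zeta)\varphi(\zeta-\xi)=0$. Therefore
\begin{equation}\label{eq:low}
\|Q_X\star G_\xi\|_1\le C\ee^{-w\delta^2/2}\qquad(|\xi|\le L'),
\end{equation}
and $\|\Delta_<\|_1$ is negligible. Equation~\eqref{eq:packet} gives $\|\Delta_>\|_1\le\exp\{-[\kappa_-L'^2+o(1)]/s\}$. Inserting these bounds in Eq.~\eqref{eq:decouple} and letting $\delta\to0$ proves the first claim in Eq.~\eqref{eq:achieve}.

\emph{Broad codes.} Let $O$ be a bounded Hermitian operator on $R$ and the environment. Let $O_x$ be its conjugate by the displacement of $\hat e$ by $\sqrt\lambda\,x$. The Cauchy-Schwarz inequality gives
\begin{equation}
\left|\tr\{O_x[Q_X(x)\otimes\sigma^{1/4}Y_\xi\sigma^{1/4}]\}\right|
\le Q(x)\|Y_\xi\|_2\|\sigma^{1/4}O_x\sigma^{1/4}\|_2
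\le Q(x)\|Y_\xi\|_2\sqrt{\tr[O_x^2(I\otimes\sigma)]}.
\end{equation}
We integrate over $x$, using Cauchy-Schwarz again, and then over $|\xi|>L'$. This yields
\begin{equation}\label{eq:high}
|\tr(O\Delta_>)|\le\theta\sqrt{\tr(O^2\Sigma)},\qquad
\Sigma=I\otimes\cE(Q\star G_0),\qquad\theta^2=\ee^{-[\kappa_+L'^2+o(1)]/s}.
\end{equation}
Comparing characteristic functions shows that
\begin{equation}
Q\star G_0=2h_{w+1}\star\rho_0+\tr_R(Q_X\star G_0).
\end{equation}
The first term is at most $Cw^{k/2}\rho_0$ by Eq.~\eqref{eq:broad}. The second has negligible trace norm by Eq.~\eqref{eq:low}. Thus $\Sigma\le P\sigma_0+Z$, where $P=O(s^{-k})$ and $Z\ge0$ has negligible trace.

By the theorem of Fuchs and Caves~\cite{FC}, $2(1-\sqrt F)$ is the supremum of $\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$ over measurements $\{O_i\}$ with finitely many outcomes. Here $p_i=\tr[O_i\cE(\Phi)]$ and $q_i=\tr(O_i\sigma_0)$. The statement extends to infinite dimension by truncation and continuity of the fidelity. For any such measurement, omit the outcomes with $p_i=q_i=0$ and put
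\begin{equation}
H=\sum_i\frac{(p_i-q_i)^2}{p_i+q_i}\ge\sum_i(\sqrt{p_i}-\sqrt{q_i})^2,\qquad
O=\sum_i\frac{p_i-q_i}{p_i+q_i}O_i .
\end{equation}
Then $\|O\|\le1$ and $H=\tr(O\Delta)$. The operator Schwarz inequality $(\sum_ic_iO_i)^2\le\sum_ic_i^2O_i$ gives $\tr(O^2\sigma_0)\le H$. With the negligible number $z=\max\{\tr Z,\|\Delta_<\|_1\}$, Eq.~\eqref{eq:high} implies $H\le\theta\sqrt{PH+z}+z$. Since $\theta\sqrt{PH}\le(P\theta^2+H)/2$, we obtain $H\le P\theta^2+2\theta\sqrt z+2z$ for every measurement. Consequently,
\begin{equation}
\eps_g\le P\theta^2+2\theta\sqrt z+2z .
\end{equation}
Letting $s\to0$ and then $\delta\to0$ proves the second claim in Eq.~\eqref{eq:achieve}.

\subsection{State distinguishability}\label{sec:distinguish}

We obtain lower bounds on $\eps_g$ from observables with which the environment can tell code states apart. Let $A$ be a traceless $K\times K$ matrix with $\|A\|\le1$, and let $O$ be a bounded operator on the environment. With $\|O\|_\rho^2=\tr[\cE(\rho)O^\dagger O]$, we have
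\begin{equation}\label{eq:witness}
K^{-1}\left|\tr[AW^\dagger\cE^\dagger(O)W]\right|\le\sqrt{\eps_g}\left(\|O\|_\rho+\|O^\dagger\|_\rho\right).
\end{equation}
To see this, dilate any recovery to an isometry and let $\Psi$ be the final pure state. The left side is $|\bra\Psi A_R^TO\ket\Psi|$. Let $\Pi$ project $R$ and the recovered system onto the maximally entangled state. It commutes with $O$, and $\Pi A_R^T\Pi=0$. Therefore
\begin{equation}
\bra\Psi A_R^TO\ket\Psi=\bra\Psi(1-\Pi)A_R^TO\ket\Psi+\bra\Psi O\,\Pi A_R^T(1-\Pi)\ket\Psi .
\end{equation}
The infidelity of the recovery is $\|(1-\Pi)\Psi\|^2$, so Cauchy-Schwarz gives Eq.~\eqref{eq:witness}.

\emph{Arbitrary codes.} We claim that, for every $\xi\ne0$,
\begin{equation}\label{eq:converse}
\eps_g(s)\ge\left|\tr[AW^\dagger\oD(\xi)W]\right|^2\ee^{-[\kappa_+|\xi|^2+o(1)]/s},
\end{equation}
where the term $o(1)$ depends on $\xi$, $g$, $M$ and $K$, but not on $W$.

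Let $g<1$. Passive linear optics commutes with the noise, so we may assume that $\xi$ lies in one mode. On the environment of that mode, take
\begin{equation}
O=\oD_e(\xi/\sqrt\lambda)\otimes\sum_nd_n\ket n\bra n_c,\qquad
d_n=\ee^{-x/2}L_n(x),\qquad x=\eta|\xi|^2/\lambda .
\end{equation}
Here $L_n$ is a Laguerre polynomial, so $d_n=\bra n\oD(\xi\sqrt{\eta/\lambda})\ket n$. The photon numbers of $\hat b$ and $\hat c$ are equal, with distribution $(1-g)g^n$. It follows that $\cE^\dagger(O)=\mathcal S\oD(\xi)$ and $\|O\|_\rho^2=\|O^\dagger\|_\rho^2=\mathcal S$, where
\begin{equation}
\mathcal S=(1-g)\sum_ng^nd_n^2=\ee^{-(2N+1)x}I_0\!\left(2x\sqrt{N(N+1)}\right).
\end{equation}
The last equality is the Hardy-Hille formula. Since $\ln I_0(y)=y+o(y)$ for large $y$, Eq.~\eqref{eq:limits} gives $\mathcal S=\exp\{-[\kappa_+|\xi|^2+o(1)]/s\}$. Equation~\eqref{eq:witness} reads $\eps_g\ge|\tr[AW^\dagger\oD(\xi)W]|^2\mathcal S/4K^2$, as required.

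For $g=1$, use the dilation $\psi\mapsto\sqrt{h_s(\zeta)}\,\oD(\zeta)\psi$, whose environment is $L^2(\mathbb C^M)$. Let $O$ move the point $\zeta+\xi/2$ to $\zeta-\xi/2$ for $|\zeta|\le\sqrt s$, and let it vanish elsewhere. Include in $O$ the phase that turns $\oD(\zeta-\xi/2)^\dagger\oD(\zeta+\xi/2)$ into $\oD(\xi)$. With the constant $c_M=\int_{|\zeta|\le\sqrt s}h_s$, we find
\begin{equation}
\cE^\dagger(O)=c_M\ee^{-|\xi|^2/4s}\oD(\xi),\qquad
\|O\|_\rho^2,\ \|O^\dagger\|_\rho^2\le c_M\ee^{-|\xi|^2/4s+|\xi|/\sqrt s}.
\end{equation}
Equation~\eqref{eq:witness} again gives Eq.~\eqref{eq:converse}.

By the definition of $\ell$, we can choose $A$ and $\xi$ so that the trace in Eq.~\eqref{eq:converse} is nonzero and $|\xi|$ is arbitrarily close to $\ell$. Hence $E_g^+\le\kappa_+\ell^2$. With Eq.~\eqref{eq:achieve}, this proves the inequalities of Theorem~\ref{t1}. The band-limited comb is $\ell$-broad, so it attains the upper bound. Equation~\eqref{eq:ell} then proves Theorem~\ref{t2}.

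\emph{A code that attains the lower bound.} Fix $L>0$, and let $\phi_0,\phi_1$ be orthonormal states of a multimode comb of distance at least $L$. On one further mode, define the two-tooth states
\begin{equation}
f_\pm(q)=\frac{f(q-q_0)\pm f(q+q_0)}{\sqrt2},\qquad2q_0-2r=\sqrt2L .
\end{equation}
Their characteristic functions agree for $|u|<\sqrt2L$. The code spanned by $\phi_0\otimes f_+$ and $\phi_1\otimes f_-$ therefore has $\ell\ge L$.

Let $g<1$, and let $x$, $y$ and $y'$ be the positions of the extra mode, its bath mode and the purifying mode. The bath wave function has the form $\sqrt{\mathcal P(y)}\,\omega(y'-\alpha y)$ for some real $\alpha$. Here $\mathcal P$ is the centered Gaussian density of variance $N+1/2$, and $\omega$ is normalized. Fix $u\in(\sqrt2L,2q_0)$ and put $y_0=u\sqrt{\eta/\lambda}$.

Let $O$ first project the environment position $x_e=\sqrt\lambda\,x+\sqrt\eta\,y$ onto the interval $|x_e+u/(2\sqrt\lambda)|\le1$. Let it then shift $x_e$ by $u/\sqrt\lambda$ and $y'$ by $\alpha y_0$. The shift of $x_e$ moves $x$ by $u$ and $y$ by $y_0$. Using $\sqrt{\mathcal P(y)\mathcal P(y+y_0)}=\ee^{-y_0^2/(8N+4)}\mathcal P(y+y_0/2)$, we obtain
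\begin{equation}
\cE^\dagger(O)=\ee^{-y_0^2/(8N+4)}\,\ee^{-\ii u\hat p}\,\mathcal I(\hat q),\qquad
\mathcal I(x)=\int_{|\sqrt\lambda(x+u/2)+\sqrt\eta\,y|\le1}\dd y\,\mathcal P(y).
\end{equation}
As $s\to0$, $\mathcal I$ tends to a positive constant, uniformly on the supports of $f_\pm$. The left tooth overlaps the right tooth after a shift by $u$. For $A=\mathrm{diag}(1,-1)$, the left side of Eq.~\eqref{eq:witness} is therefore at least $c\,\ee^{-y_0^2/(8N+4)}$.

The quantities $\|O\|_\rho^2$ and $\|O^\dagger\|_\rho^2$ are the probabilities that $|x_e\pm u/(2\sqrt\lambda)|\le1$. Since $x$ is bounded, either event forces $|y|\ge y_0/2-O(1)$. Both probabilities are thus at most $\ee^{-y_0^2/(8N+4)+O(y_0)}$, and Eq.~\eqref{eq:witness} gives
\begin{equation}
\eps_g\ge\ee^{-y_0^2/(8N+4)-O(y_0)}=\ee^{-[\kappa_-u^2/2+o(1)]/s}.
\end{equation}
Letting $u\to\sqrt2L$ shows that $E_g^+\le\kappa_-L^2$. Together with $E_g^-\ge\kappa_-\ell^2$, this forces $\ell=L$ and $E_g=\kappa_-\ell^2$. At $g=1$ the two bounds coincide, so the proof of Theorem~\ref{t1} is complete.

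\subsection{Energy}\label{sec:energy}

We turn to Theorem~\ref{t3}. Take an admissible family $W_s$ and a sequence of values of $s$ along which $-s\ln\eps_g$ tends to its upper limit. On finitely many modes, unit vectors of bounded energy form a compact set. Along a subsequence, $W_s$ therefore converges in norm to a code $W$, whose energy is below $\bar n$ by lower semicontinuity. If $\tr[AW^\dagger\oD(\xi)W]\ne0$, the corresponding trace for $W_s$ stays away from zero. Equation~\eqref{eq:converse} is uniform in the code, so the upper limit is at most $\kappa_+|\xi|^2$. Taking the infimum over such $\xi$ gives $E_g^*\le\kappa_+\ell_*^2$.

For the reverse inequality, let $W$ have energy below $\bar n$ and distance greater than $L>0$. By Eq.~\eqref{eq:achieve}, it suffices to construct an $L$-broad code of energy below $\bar n$. We superpose $W$ with a small amplitude of a multimode comb, and we keep the two branches apart with a flag.

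Smoothing $W$ gives a code $W_1$ with Schwartz codewords, energy below $\bar n$ and distance at least $L$. Fix a large integer $J$. Choose a multimode comb on $m$ modes, with $m\ge M$ and $2^m\ge K$, whose lattice $\Lambda$ has minimal length above $2J(L+2)$. Take its teeth so narrow that $2r\sqrt m\|S\|<1$. Let $W_2$ be a $K$-dimensional subcode, and pad $W_1$ with vacuum modes so that both codes act on $m$ modes.

The flag occupies $m$ further modes. For one comb, the commuting operators $\ee^{2\ii\sqrt\pi\hat q}$ and $\ee^{2\ii\sqrt\pi\hat p}$ measure $q$ and $p$ modulo $\sqrt\pi$. Both values lie in $[-r,r]$, by Eq.~\eqref{eq:comb} and Poisson summation. After conjugation by $U_S$, these operators define a sharp observable with values in the torus $\mathbb C^m/\Lambda$, the GKP syndrome. A displacement $\oD(\xi)$ translates the syndrome by $\xi$. On the multimode comb, the syndrome lies within distance $1$ of the origin.

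The torus contains $J$ disjoint balls of radius $L+2$, with centers spaced equally along a shortest lattice vector. In the vacuum state, one of these balls has probability at most $1/J$. Call its center $\xi_0$. Choose a smooth function $\varphi$ on the torus that is supported in this ball, equals $1$ within distance $L+1$ of $\xi_0$, and has $|\nabla\varphi|\le2$. Let $\hat\varphi$ be this function of the syndrome, and define the unit vectors
\begin{equation}
\ket{\mathrm{off}}\propto(1-\hat\varphi)\ket{\mathrm{vac}},\qquad\ket{\mathrm{on}}=\oD(\xi_0)W_2\ket0 .
\end{equation}
For $|\xi|<L$, the syndrome of $\oD(\xi)\ket{\mathrm{on}}$ lies where $\varphi=1$. Hence $\bra{\mathrm{off}}\oD(\xi)\ket{\mathrm{on}}=0$.

The Fourier series of $\varphi$ expresses $\hat\varphi$ as a sum of displacements with rapidly decaying coefficients, so $\ket{\mathrm{off}}$ is a Schwartz vector. The commutator $[\hat a_j,\hat\varphi]$ is the function $\partial\varphi/\partial\xi_j^*$ of the syndrome, and $\sum_j|\partial\varphi/\partial\xi_j^*|^2=|\nabla\varphi|^2/4\le1$. Consequently,
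\begin{equation}
\sum_j\|\hat a_j(1-\hat\varphi)\ket{\mathrm{vac}}\|^2\le\frac1J,\qquad
\|(1-\hat\varphi)\ket{\mathrm{vac}}\|^2\ge1-\frac1J .
\end{equation}
The state $\ket{\mathrm{off}}$ thus has energy at most $1/(J-1)$.

For $0<\alpha<1$, set
\begin{equation}
W'=\sqrt{1-\alpha}\,W_1\otimes\ket{\mathrm{off}}+\sqrt\alpha\,W_2\otimes\ket{\mathrm{on}} .
\end{equation}
For $|\xi|<L$, the flag removes the cross terms. Hence $W'$ is an isometry and $W'^\dagger\oD(\xi)W'=\chi_{\rho'}(\xi)I$, where
\begin{equation}
\rho'=(1-\alpha)\frac{W_1W_1^\dagger}K\otimes\ket{\mathrm{off}}\bra{\mathrm{off}}+\alpha B'B'^\dagger,\qquad
B'=U_SB^{\otimes m}\otimes\oD(\xi_0)U_SB^{\otimes m}.
\end{equation}
Both branches have finite energy. Taking first $J$ large and then $\alpha$ small keeps the energy of $W'$ below $\bar n$.

It remains to show that $\rho'$ is broad. The state $B'B'^\dagger$ is broad by \S\ref{sec:comb}. The other term is a finite mixture of Schwartz vectors $\psi$. By the bounds following Eq.~\eqref{eq:ft}, $B'^{-1}$ maps Schwartz space continuously to itself. Therefore $\|B'^{-1}\oD(y)\psi\|$ grows at most polynomially in $y$, and
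\begin{equation}
\oD(y)\ket\psi\bra\psi\oD(y)^\dagger\le\|B'^{-1}\oD(y)\psi\|^2\,B'B'^\dagger .
\end{equation}
Since $B'B'^\dagger\le\rho'/\alpha$, the state $\rho'$ satisfies Eq.~\eqref{eq:broad}. Thus $W'$ is $L$-broad, which proves Theorem~\ref{t3}.

\section{Conclusion}\label{sec:conclusion}

We have determined the cost of amplification at weak noise for arbitrary oscillator codes. The diffusion exponent of a code is fixed by its distance. The damping exponent is not, and it lies between two and four times the diffusion exponent. For optimal codes of any given energy, the factor is exactly four. Even weak gain is costly: a gain rate of one percent of the loss rate divides the optimal exponent by $1.21$.

Exponential error suppression does not require the energy to grow as the noise weakens. A band-limited comb achieves it with fewer than $2.7$ photons. With $13$ photons, its exponent under damping already exceeds the value $\pi/8$ that the ideal square GKP code attains after amplification.

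These results are asymptotic. They concern optimal recovery and do not locate the noise level below which the band-limited comb outperforms a Gaussian envelope. For codes of distance zero, including each fixed squeezed comb of Ref.~\cite{SNS}, they show only that both exponents vanish. We have not evaluated $\ell_*(\bar n)$, and the construction behind Theorem~\ref{t3} uses additional modes. Whether the optimal factor remains four for a prescribed number of modes is left open.

\end{document}
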